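\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\title[Spiral singularities]{Spiral singularities of minimizing $W^{s,p}$-harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\sloppy

\begin{abstract}
We prove that for every $p>2$ there are energy minimizing $W^{s,p}$-harmonic maps into a round sphere with an isolated singularity at which no tangent map is homogeneous. The examples are the spirals $e^{i\xi\log|x|}x/|x|$. They occur already in dimension four, for $p$ arbitrarily close to $2$ and suitable small $s$. For an arbitrary $s\in(0,1)$ similar spirals are minimizing when $p$ and the dimension are large.

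It has been an open question whether the monotonicity formula, known for $p=2$, has an analogue for other exponents. For $p>2$ our examples give a negative answer, even for minimizers and round targets. They also show that $W^{s,p}$-minimizers need not be traces of stationary weighted $p$-harmonic maps with free boundary.

The proof reduces criticality and minimality to a condition on finitely many complex numbers, which is then solved by a topological argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Much of what is known about singularities of fractional harmonic maps comes from their relation to free boundary problems. Let $\mathcal N\subset\R^N$ be a closed manifold, $s\in(0,1)$ and $p>1$. For $u:\R^n\to\mathcal N$ and an open set $\Omega\subset\R^n$ consider the Gagliardo energy
\begin{equation}\label{eq:energy}
 E_{s,p}(u;\Omega):=\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy.
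\end{equation}
Its natural local counterpart is
\begin{equation}\label{eq:local}
 \int_{\R^{n+1}_+}z^{p-1-sp}\,|\nabla U|^p\,dx\,dz\quad\text{subject to }U(\cdot,0)\in\mathcal N,
\end{equation}
because $W^{s,p}$ is the trace space of \eqref{eq:local}. For $p=2$ the two problems are equivalent, by the Caffarelli--Silvestre extension \cite{CS}. The monotonicity formula of \eqref{eq:local} then passes to \eqref{eq:energy}. It implies that tangent maps are homogeneous of degree zero, and so the theory of Schoen and Uhlenbeck \cite{SU} can be carried over. This was done by Millot and Sire \cite{MS} for the half-harmonic maps of Da Lio and Rivi\`ere \cite{DR}, and by Millot, Pegon and Schikorra \cite{MPS} for all $s$.

For $p\neq2$ the local problem still has a monotonicity formula. In the unweighted case Mazowiecka, Rodiac and Schikorra \cite{MRS} combined it with an $\epsilon$-regularity theorem to obtain partial regularity at a free boundary on a sphere. They asked whether \eqref{eq:energy} can also be interpreted as a free boundary problem by means of a $p$-harmonic extension. For \eqref{eq:energy} itself, regularity for round targets is known in the critical case $sp=n$, see \cite{Sch,MaS,KNS}. Vincent \cite{V} proved partial regularity of minimizers for $sp$ slightly below $n$, and singled out the existence of a useful monotonicity formula for $p\ne2$ as an open question. The extension found in \cite{TGV} represents the fractional $p$-Laplacian, but it does not supply such a formula.

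We show that for $p>2$ the obstruction is real: the main consequence of a monotonicity formula is false. Let us first fix the terminology.

\begin{definition}
A measurable map $u:\R^n\to\mathcal N$ is a \emph{minimizing $W^{s,p}$-harmonic map} if for every bounded open set $\Omega$ we have $E_{s,p}(u;\Omega)<\infty$ and
\[
 E_{s,p}(u;\Omega)\le E_{s,p}(v;\Omega)
\]
for all measurable $v:\R^n\to\mathcal N$ with $v=u$ a.e.\ outside $\Omega$. A \emph{tangent map} of $u$ at $x_0$ is an $L^1_{loc}$-limit of maps $u(x_0+r_i\,\cdot)$ with $r_i\to0$. A map $\phi$ is \emph{homogeneous} if $\phi(\lambda\,\cdot)=\phi$ a.e.\ for all $\lambda>0$.
\end{definition}

For $\xi\in\R$ define
\begin{equation}\label{eq:uxi}
 u_\xi:\R^n\setminus\{0\}\to\Sph^{2n-1}\subset\C^n,\qquad u_\xi(x):=e^{i\xi\log|x|}\,\frac{x}{|x|}.
\end{equation}
This map is real analytic away from the origin and satisfies $u_\xi(r\,\cdot)=e^{i\xi\log r}u_\xi$. If $\xi\ne0$, its tangent maps at the origin form the circle $\{e^{i\vartheta}u_\xi:\vartheta\in\R\}$, and none of them is homogeneous. Here is our main result.

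\begin{theorem}[spiral minimizers]\label{th:main}
For every $n\ge4$ there are $p_1>2$ and $c_1,C_1>0$, and for every $p>2$ there are $n_2\in\mathbb N$ and $c_2,C_2>0$, with the following property. Assume that either
\begin{enumerate}
\item[(i)] $n\ge 4$, \ $2<p<p_1$ \ and \ $C_1(p-2)\le s\le c_1\sqrt{p-2}$, \ or
\item[(ii)] $p>2$, \ $n\ge n_2$ \ and \ $C_2/n\le s\le c_2/\sqrt n$.
\end{enumerate}
Then there is $\xi>0$ such that $u_\xi$ is a minimizing $W^{s,p}$-harmonic map from $\R^n$ into $\Sph^{2n-1}$. Moreover, for some $\kappa>0$,
\begin{equation}\label{eq:stab}
 E_{s,p}(v;\Omega)-E_{s,p}(u_\xi;\Omega)\ge\kappa\int_\Omega\frac{|v-u_\xi|^2}{|x|^{sp}}\,dx
\end{equation}
for every bounded open $\Omega$ and every $v:\R^n\to\Sph^{2n-1}$ that equals $u_\xi$ outside $\Omega$.
\end{theorem}

The range in (i) is nonempty for all $p$ close to $2$, and the one in (ii) for all large $n$. Adding variables on which the map does not depend, we obtain the following.

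\begin{corollary}\label{co:allp}
For every $p>2$ there are $s_0,C>0$ such that for all $s\in(0,s_0)$ and $n\ge C/s$ there is a minimizing $W^{s,p}$-harmonic map from $\R^n$ into a round sphere which has no homogeneous tangent map at any of its singular points, and whose singular set is nonempty.
\end{corollary}

By \cite{MPS} this is impossible for $p=2$. The phenomenon is not confined to small $s$.

\begin{theorem}[arbitrary order]\label{th:alls}
Let $s\in(0,1)$. In each of the following cases, and for all $n\ge n_0(s,p)$, there is a minimizing $W^{s,p}$-harmonic map $u:\R^n\to\mathcal N$ which is real analytic in $\R^n\setminus\{0\}$ and has a circle of tangent maps at the origin, none of them homogeneous.
\begin{enumerate}
\item[(i)] $(1-s)p>6$, and $\mathcal N$ is a suitable equivariant real analytic embedding of $\Sph^{n-1}\times\Sph^1$.
\item[(ii)] $p\ge p_0(s)$, and $\mathcal N$ is a round sphere of suitable dimension.
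\end{enumerate}
\end{theorem}

For the maps in both theorems, a dilation of the domain has the same effect as a rotation of the target. Hence every density $\Theta(u,r)$ that satisfies $\Theta(u,r)=\Theta(u(r\,\cdot),1)$ and is invariant under such rotations is constant in $r$. So no such density can have the rigidity property on which dimension reduction rests, namely that it is constant only along homogeneous maps. For the extension problem we get the following consequence; stationarity is defined in \eqref{eq:stationary}.

\begin{corollary}[no free boundary extension]\label{co:ext}
The minimizers of Theorems~\ref{th:main} and~\ref{th:alls} are not, in any neighborhood of the origin, traces of stationary points of the energy \eqref{eq:local}.
\end{corollary}

It is instructive to compare with local energies. Tangent maps of minimizing $p$-harmonic maps are always homogeneous, see Hardt and Lin \cite{HL}. For $p=2$ and analytic targets, Simon \cite{Si} proved that a tangent map with an isolated singularity is unique. Nonunique tangent maps were constructed by White \cite{W} for $p=2$ and by Hirsch \cite{Hi} for general $p$, using specially designed targets. In those examples all tangent maps are homogeneous. In ours the target is round, and homogeneity itself is lost. A different anomaly of the Gagliardo energy at small $s$ was found in \cite{MMS}: for $s<1/8$ the identity of $\Sph^1$ does not minimize $E_{s,1/s}$ in its degree.

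\begin{remark}
Our results do not cover all $(s,p)$ with $p>2$. In particular they leave open the value $s=1-\frac1p$, for which \eqref{eq:local} carries no weight and which is the case considered in \cite{MRS}. They say nothing about dimensions $n\le3$. Nor do they contradict an analogue of the Hardt--Lin bound for the dimension of the singular set; they only rule out its usual proof.
\end{remark}

Let us describe the proof. To show minimality we follow the idea of J\"ager and Kaul \cite{JK} for the equator map, see also Hong \cite{Ho} for $p\neq2$: on a sphere, the energy of a competitor can be bounded from below with Hardy's inequality. We need this inequality for the kernel $|u(x)-u(y)|^{p-2}|x-y|^{-n-sp}$, and derive it from a ground state as in Frank and Seiringer \cite{FS}. The outcome for $u_\xi$ is a single complex number $m(\xi)$. Its imaginary part is the torque that the rest of the map exerts on the value $u_\xi(x)$, and its real part is the room left in Hardy's inequality. The map is minimizing if $m(\xi)$ is real and positive.

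Comparable scales exert a torque which resists the rotation. For $p>2$, however, the weight $|u(x)-u(y)|^{p-2}$ favors distant values, and much larger scales act in the opposite direction. Each of them contributes an amount of order $\eps\approx(p-2)/n$, and about $1/(sp)$ of them are felt. Their total effect on $\Im m(\xi)/\xi$ at $\xi=0$ is $-\eps/(sp)^2$, while their effect on $\Re m(\xi)$ is at most $\eps/(sp)$. In the window $\eps\ll sp\ll\sqrt\eps$ they can therefore sustain a rotation without destroying minimality. Theorem~\ref{th:alls} rests on a second mechanism. In high dimension a point interacts only with larger scales, and for large $p$ it does so with a delay, which again can reverse the torque.

In Section~\ref{s:comparison} we prove the energy comparison for general spirals. Theorem~\ref{th:main} and Corollary~\ref{co:allp} are proved in Section~\ref{s:smalls}, Theorem~\ref{th:alls} in Section~\ref{s:alls}, and Corollary~\ref{co:ext} in Section~\ref{s:ext}. Two estimates for Laplace integrals are collected in the appendix.

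\textbf{Notation.} Throughout, $n\ge2$, $p>2$, $sp<n$, and
\[
 \sigma:=sp,\qquad q:=\frac{p-2}{2},\qquad b:=\frac{n-\sigma}{2}.
\]
We identify $\C^N$ with $\R^{2N}$ and write $A\cdot B$ for the real scalar product. Integrals over $\Sph^{n-1}$ are taken with respect to the rotation invariant probability measure. By $e$ we denote the first vector of the standard basis of $\R^n$ when it appears without an exponent, and $\eta_1=\eta\cdot e$.

\section{The energy comparison}\label{s:comparison}
We recall some facts on spherical harmonics, see \cite{Mu}. For $j\ge1$ let $\Phi_j:\Sph^{n-1}\to\R^{N_j}$ have as components an orthonormal basis of the spherical harmonics of degree $j$, divided by $\sqrt{N_j}$. We take $\Phi_1(\omega)=\omega$. Then
\[
 \Phi_j(\omega)\cdot\Phi_j(\omega')=Z_j(\omega\cdot\omega'),
\]
where $Z_j$ is a polynomial of degree $j$ with $Z_j(1)=1$ and $|Z_j|\le1$ on $[-1,1]$. The Funk--Hecke formula says that
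\begin{equation}\label{eq:FH}
 \int_{\Sph^{n-1}}f(\omega\cdot\omega')\,\Phi_j(\omega')\,d\omega'=\Phi_j(\omega)\int_{\Sph^{n-1}}f(\eta_1)Z_j(\eta_1)\,d\eta.
\end{equation}
Markov's inequality for polynomials and the recurrence $(j+n-2)Z_{j+1}=(2j+n-2)cZ_j-jZ_{j-1}$ give, for $c\in[-1,1]$,
\begin{equation}\label{eq:Z}
 0\le1-Z_j(c)\le j^2(1-c),\qquad Z_j(c)\to c^j\quad\text{uniformly as }n\to\infty.
\end{equation}

By a \emph{spiral} we mean a map $u=(u_0,\dots,u_K)$ of the form
\begin{equation}\label{eq:spiral}
 u_k(x)=\sqrt{w_k}\;e^{i\xi_k\log|x|}\,\Phi_{j_k}\Big(\frac{x}{|x|}\Big)\in\C^{N_{j_k}},\qquad w_k\ge0,\quad\sum_kw_k=1,\quad\xi_k\in\R.
\end{equation}
It takes values in the unit sphere. In the variables $\tau=\log(|y|/|x|)$ and $c=x\cdot y/(|x||y|)$ we have
\begin{equation}\label{eq:D}
 |u(x)-u(y)|^2=2D(\tau,c),\qquad D(\tau,c):=1-\sum_kw_k\cos(\xi_k\tau)Z_{j_k}(c).
\end{equation}

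By scaling and rotation, integrals in $y$ reduce to the case $x=e$. Set
\[
 d\mu(y):=\frac{dy}{|\Sph^{n-1}|\,|y-e|^{n+\sigma}}.
\]
In integrals with respect to $\mu$ we always have $\tau=\log|y|$, $c=e\cdot y/|y|$ and $\rho=|y-e|$. The substitution $y\mapsto y/|y|^2$ shows that for $\delta\geq0$
\begin{equation}\label{eq:inv}
 \int_{\{\tau<-\delta\}}F(\tau,c)\,d\mu=\int_{\{\tau>\delta\}}F(-\tau,c)\,e^{-2b\tau}\,d\mu.
\end{equation}
On $\{\tau>0\}$ we have $\tau\le\rho$ and $1-c\le2\rho^2$. Thus \eqref{eq:Z} implies
\begin{equation}\label{eq:Dbound}
 D\le C\min\{1,\rho^2\}\quad\text{on }\{\tau>0\},
\end{equation}
where $C$ depends only on upper bounds for $j_k$ and $|\xi_k|$, and not on $n$. Since $0<\sigma<p$, it follows that $\int D^{p/2}d\mu<\infty$. So $\int|u(x)-u(y)|^p|x-y|^{-n-\sigma}dy$ is a finite multiple of $|x|^{-\sigma}$, and $u$ has finite energy on bounded sets.

We define the \emph{multipliers} of $u$ by
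\begin{equation}\label{eq:m}
 m_k:=\int_{\{\tau>0\}}D^q\,\Big[\big(e^{i\xi_k\tau}+e^{-2b\tau}e^{-i\xi_k\tau}\big)Z_{j_k}(c)-2e^{-b\tau}\Big]\,d\mu\in\C,
\end{equation}
and we write $Mu:=(m_0u_0,\dots,m_Ku_K)$. The bracket in \eqref{eq:m} equals
\[
 2e^{-b\tau}\big[Z_{j_k}(c)\cosh((b+i\xi_k)\tau)-1\big]=O(\min\{1,\rho^2\}).
\]
Therefore the integral converges absolutely, and $m_k$ depends continuously on the weights and the frequencies.

\begin{proposition}[energy comparison]\label{pr:comparison}
Let $u$ be a spiral. There is $C_0>0$ such that for every bounded open $\Omega$ and every measurable $v$ with $|v|=1$ and $v=u$ outside $\Omega$,
\begin{equation}\label{eq:comparison}
 E_{s,p}(v;\Omega)-E_{s,p}(u;\Omega)\ge C_0\int_\Omega\frac{(u-v)\cdot Mu}{|x|^{\sigma}}\,dx.
\end{equation}
The same holds, with another constant, for the map $(x,x')\mapsto u(x)$ on $\R^n\times\R^d$.
\end{proposition}

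\begin{proof}
For $\delta>0$ consider the symmetric kernel
\[
 k_\delta(x,y):=\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{n+\sigma}}\,\chi_{\{|\tau|>\delta\}}.
\]
With $A:=2^q|\Sph^{n-1}|$ we have
\begin{equation}\label{eq:scaling}
 \int_{\R^n}k_\delta(x,y)F(\tau,c)\,dy=A|x|^{-\sigma}\int_{\{|\tau|>\delta\}}D^qF\,d\mu.
\end{equation}
By \eqref{eq:inv} this is finite for $F=1$ and for $F=e^{-b\tau}$. The function $\varphi:=v-u$ is bounded and has bounded support, and $\sigma<n$. So all integrals against $k_\delta$ below converge absolutely.

Denote by $E^\delta$ the energy \eqref{eq:energy} restricted to the pairs with $|\tau|>\delta$. The function $t\mapsto t^{p/2}$ is convex, so $|Y|^p-|X|^p\ge\frac p2|X|^{p-2}(|Y|^2-|X|^2)$. Hence
\[
 E^\delta(v)-E^\delta(u)\ge\frac p2\,(I+2\,II),
\]
where
\begin{align*}
 I&:=\iint k_\delta\,|\varphi(x)-\varphi(y)|^2\,dx\,dy,\\
 II&:=\iint k_\delta\,(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))\,dx\,dy.
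\end{align*}

For $I$ we use the elementary inequality
\[
 |\varphi(x)-\varphi(y)|^2\ge(1-e^{-b\tau})|\varphi(x)|^2+(1-e^{b\tau})|\varphi(y)|^2.
\]
Exchanging $x$ and $y$ changes the sign of $\tau$. Moreover $|\varphi|^2=2(u-v)\cdot u$, because $|u|=|v|=1$. Thus, by \eqref{eq:scaling},
\[
 I\ge4A\,h_\delta\int\frac{(u-v)\cdot u}{|x|^\sigma}\,dx,\qquad h_\delta:=\int_{\{|\tau|>\delta\}}D^q(1-e^{-b\tau})\,d\mu.
\]

For $II$ we apply \eqref{eq:FH} on each sphere $\{|y|=\mathrm{const}\}$ and find
\[
 \int k_\delta\,(u_k(x)-u_k(y))\,dy=\frac{A\lambda_{k,\delta}\,u_k(x)}{|x|^\sigma},\qquad\lambda_{k,\delta}:=\int_{\{|\tau|>\delta\}}D^q\big(1-e^{i\xi_k\tau}Z_{j_k}(c)\big)\,d\mu.
\]
By symmetry, $II=-2A\sum_k\int(u_k-v_k)\cdot(\lambda_{k,\delta}u_k)|x|^{-\sigma}dx$. Altogether,
\[
 E^\delta(v)-E^\delta(u)\ge2pA\sum_k\int\frac{(u_k-v_k)\cdot\big((h_\delta-\lambda_{k,\delta})u_k\big)}{|x|^\sigma}\,dx.
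\]
Since $D$ is even in $\tau$, \eqref{eq:inv} shows that $h_\delta-\lambda_{k,\delta}$ is the integral \eqref{eq:m} taken over $\{\tau>\delta\}$. It converges to $m_k$ as $\delta\to0$. The left-hand side converges by monotone convergence, since $u$ has finite energy. This proves \eqref{eq:comparison}.

On $\R^n\times\R^d$ we argue in the same way, with $\tau$ and $c$ defined through the first $n$ variables. Formula \eqref{eq:scaling} changes only by a constant factor, because $\int_{\R^d}(|x-y|^2+|y'|^2)^{-(n+d+\sigma)/2}dy'=C|x-y|^{-n-\sigma}$.
\end{proof}

If all multipliers are equal to one real number $m$, then $(u-v)\cdot Mu=\frac m2|u-v|^2$. This gives the criterion that we use for round targets.

\begin{corollary}\label{co:criterion}
If all multipliers of a spiral $u$ are equal to the same positive real number, then $u$ is a minimizing $W^{s,p}$-harmonic map into the unit sphere and satisfies \eqref{eq:stab}. The map $(x,x')\mapsto u(x)$ on $\R^n\times\R^d$ is minimizing as well.
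\end{corollary}

\section{Spirals for small \texorpdfstring{$s$}{s}: Proof of Theorem~\ref{th:main}}\label{s:smalls}
The map $u_\xi$ is a spiral with a single component and $D=1-c\cos\xi\tau$. Its multiplier is $m(\xi)=R(\xi)+i\xi\,T(\xi)$, where
\begin{align*}
 T(\xi)&:=\int_{\{\tau>0\}}D^q\,c\,\frac{\sin\xi\tau}{\xi}\,(1-e^{-2b\tau})\,d\mu,\\
 R(\xi)&:=\int_{\{\tau>0\}}D^q\,\big[(1+e^{-2b\tau})\,c\cos\xi\tau-2e^{-b\tau}\big]\,d\mu.
\end{align*}
For $\xi=0$ we read $\frac{\sin\xi\tau}{\xi}$ as $\tau$. Then $T$ is continuous on $[0,\infty)$ by dominated convergence. We have to find $\xi>0$ with $T(\xi)=0$ and $R(\xi)>0$.

We treat two regimes in parallel. In \emph{regime} (i), $n\ge4$ is fixed and $q\to0$. In \emph{regime} (ii), $q>0$ is fixed and $n\to\infty$. Constants may depend on the parameter that is fixed.

The influence of the large scales is described by the function
\[
 G(t):=\int_{\Sph^{n-1}}(1-t\eta_1)^q\,\eta_1\,d\eta=-\frac12\int_{\Sph^{n-1}}\big[(1+t\eta_1)^q-(1-t\eta_1)^q\big]\eta_1\,d\eta,\qquad|t|\le1.
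\]
It is odd, and it is strictly decreasing because $q>0$. Thus
\begin{equation}\label{eq:G}
 \eps:=-G(1)>0,\qquad|G|\le\eps.
\end{equation}
In regime (i) the quotient $\eps/q$ converges to $-\int\eta_1\log(1-\eta_1)\,d\eta>0$. In regime (ii), $[(1+t)^q-(1-t)^q]/t$ is continuous and positive on $[-1,1]$, and $\int\eta_1^2\,d\eta=1/n$. Consequently,
\begin{equation}\label{eq:epssize}
 \eps\approx p-2\quad\text{in regime (i)},\qquad\eps\approx1/n\quad\text{in regime (ii)}.
\end{equation}
Finally, we put
\[
 T^\infty(\xi):=\int_0^\infty G(\cos\xi\ell)\,\frac{\sin\xi\ell}{\xi}\,e^{-\sigma\ell}\,d\ell,\qquad R^\infty(\xi):=\int_0^\infty G(\cos\xi\ell)\cos(\xi\ell)\,e^{-\sigma\ell}\,d\ell.
\]

\begin{lemma}\label{la:near}
In each of the two regimes there are constants $T_0,R_0>0$ such that
\[
 T(\xi)-T^\infty(\xi)\to T_0,\qquad R(\xi)-R^\infty(\xi)\to R_0\qquad\text{as }(\eps,\sigma,\xi)\to0.
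\]
\end{lemma}

\begin{proof}
We may assume $\sigma\le1$, $0\le\xi\le1$ and $b\ge1$.

\underline{Regime (i).} We may also assume $q\le1$. In the coordinates $y=e^\tau\eta$ we have $c=\eta_1$ and
\[
 d\mu=e^{-\sigma\tau}P_\sigma\,d\eta\,d\tau,\qquad P_\sigma:=(1-2ce^{-\tau}+e^{-2\tau})^{-\frac{n+\sigma}2}.
\]
Hence
\begin{align*}
 T-T^\infty&=\int_0^\infty\!\!\int_{\Sph^{n-1}}D^q\,c\,\frac{\sin\xi\tau}{\xi}\,\big[(1-e^{-2b\tau})P_\sigma-1\big]e^{-\sigma\tau}\,d\eta\,d\tau,\\
 R-R^\infty&=\int_0^\infty\!\!\int_{\Sph^{n-1}}D^q\Big\{\big[(1+e^{-2b\tau})c\cos\xi\tau-2e^{-b\tau}\big]P_\sigma-c\cos\xi\tau\Big\}e^{-\sigma\tau}\,d\eta\,d\tau.
\end{align*}
For $\tau\ge1$ we have $P_\sigma=1+O(e^{-\tau})$, so both integrands are bounded by $C\tau e^{-\tau}$. For $\tau\le1$ we have $P_\sigma\le C(\tau^2+1-c)^{-(n+1)/2}$, and the factors that multiply $P_\sigma$ are $O(\tau^2+1-c)$. There both integrands are bounded by $C(\tau^2+1-c)^{(1-n)/2}$, which is integrable. Since $D\ge1-|c|$, we have $D^q\to1$ a.e., and dominated convergence applies.

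With $r=e^{-\tau}$, the function $(1-r^2)P_0$ is the Poisson kernel of the unit ball at the point $re$. Therefore
\[
 \int P_0\,d\eta=\frac1{1-r^2},\qquad\int cP_0\,d\eta=\frac r{1-r^2},\qquad\int c\,d\eta=0.
\]
The limits are thus
\[
 T_0=\int_0^1\frac{(1-r^n)\log(1/r)}{1-r^2}\,dr>0,\qquad R_0=\int_0^1\frac{1+r^n-2r^{\frac n2-1}}{1-r^2}\,dr.
\]
The integrand of $R_0$ increases with $n$, since the derivative of its numerator is $(r^n-r^{\frac n2-1})\log r>0$. For $n=4$ it equals $\frac2{1+r}-(1+r^2)$. So for all $n\ge4$,
\[
 R_0\ge2\log2-\tfrac43>0.
\]

\underline{Regime (ii).} We may also assume $\sigma\le q$. Now we use the coordinates $y=e+\rho\eta$, in which
\begin{equation}\label{eq:rho}
 d\mu=\rho^{-1-\sigma}\,d\rho\,d\eta,\qquad e^{2\tau}=1+2\rho\eta_1+\rho^2,\qquad c=(1+\rho\eta_1)e^{-\tau}.
\end{equation}
With $\ell=\log\rho$, the numbers $T^\infty$ and $R^\infty$ are the integrals over $\{\rho>1\}$, with respect to $\mu$, of
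\begin{equation}\label{eq:far}
 (1-\eta_1\cos\xi\ell)^q\,\eta_1\,\frac{\sin\xi\ell}\xi\qquad\text{and}\qquad(1-\eta_1\cos\xi\ell)^q\,\eta_1\cos\xi\ell.
\end{equation}
For $\rho>2$ we have $\tau>0$, and each of $|\tau-\ell|$, $|c-\eta_1|$ and $e^{-b\tau}$ is at most $2/\rho$. So the integrands of $T$ and $R$ differ there from \eqref{eq:far} by at most $C(1+\log\rho)\rho^{-\min\{q,1\}}$. For $\rho\le2$ the integrands of $T$ and $R$ are bounded by $C\rho^{2q}$, by \eqref{eq:Dbound}, and the functions \eqref{eq:far} are bounded on $\{1<\rho\le2\}$. None of these bounds depends on $n$, $\sigma$, $\xi$ or $\eta$. We may therefore pass to the limit under the integral in $\rho$.

Fix $\rho>0$. As $n\to\infty$ we have $\eta_1\to0$ in probability. Then $c\to c_\rho:=(1+\rho^2)^{-1/2}$, $\tau\to\log(1/c_\rho)>0$ and $e^{-b\tau}\to0$, and the functions \eqref{eq:far} tend to zero. We obtain
\[
 T_0=\int_0^\infty(1-c_\rho)^q\,c_\rho\log\frac1{c_\rho}\;\frac{d\rho}\rho>0,\qquad R_0=\int_0^\infty(1-c_\rho)^q\,c_\rho\,\frac{d\rho}\rho>0.\qedhere
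\]
\end{proof}

\begin{lemma}\label{la:far}
For $\xi\geq0$ we have $|R^\infty(\xi)|\le\eps/\sigma$. Moreover, $T^\infty(0)=-\eps/\sigma^2$, and $|T^\infty(\xi)|\le2\eps/\xi^2$ for $\xi>0$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:G}. For the third, the primitive
\[
 H(\ell):=\int_0^\ell G(\cos\xi t)\,\frac{\sin\xi t}{\xi}\,dt=\frac1{\xi^2}\int_{\cos\xi\ell}^1G
\]
is bounded by $2\eps/\xi^2$, and integration by parts gives $T^\infty(\xi)=\sigma\int_0^\infty H(\ell)e^{-\sigma\ell}d\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that
\begin{equation}\label{eq:window}
 \frac{4\eps}{R_0}\le\sigma\le\sqrt{\frac{\eps}{4T_0}},
\end{equation}
and set $\bar\xi:=\sqrt{8\eps/T_0}$. If $\eps$ is small, so are $\sigma$ and $\bar\xi$. By Lemma~\ref{la:near} we then have, for all $\xi\in[0,\bar\xi]$,
\[
 \tfrac12T_0\le T(\xi)-T^\infty(\xi)\le2T_0,\qquad R(\xi)-R^\infty(\xi)\ge\tfrac12R_0.
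\]
Lemma~\ref{la:far} and \eqref{eq:window} now yield
\[
 T(0)\le-2T_0<0,\qquad T(\bar\xi)\ge\tfrac14T_0>0,\qquad R\ge\tfrac14R_0\quad\text{on }[0,\bar\xi].
\]
So $T$ vanishes at some $\xi\in(0,\bar\xi)$, and there $m(\xi)$ is real and positive. Corollary~\ref{co:criterion} applies to $u_\xi$. By \eqref{eq:epssize}, each of the hypotheses (i) and (ii), with suitable constants, implies \eqref{eq:window} and the required smallness of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:allp}]
Let $n':=\lceil C_2/s\rceil$. For small $s$ we have $n'\ge n_2$ and $C_2/n'\le s\le c_2/\sqrt{n'}$. The preceding proof gives $\xi>0$ for which $u_\xi$ on $\R^{n'}$ has a positive multiplier. For $n\ge n'$ the map $(x,x')\mapsto u_\xi(x)$ on $\R^{n'}\times\R^{n-n'}$ is minimizing by Corollary~\ref{co:criterion}. Its singular set is $\{x=0\}$, and at each singular point its tangent maps are $e^{i\vartheta}u_\xi(x)$, $\vartheta\in\R$.
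\end{proof}

\section{Spirals for arbitrary \texorpdfstring{$s$}{s}: Proof of Theorem~\ref{th:alls}}\label{s:alls}
In this section $s$ and $p$ are chosen before the dimension, and $(1-s)p>2$, that is, $2q>\sigma$. As $n\to\infty$ the multipliers become Laplace transforms with respect to the measure
\[
 d\nu(\tau):=\frac{d\tau}{(1-e^{-2\tau})(e^{2\tau}-1)^{\sigma/2}}\quad\text{on }(0,\infty).
\]

\begin{lemma}\label{la:limit}
Fix the degrees $j_0,\dots,j_K$ in \eqref{eq:spiral}. As $n\to\infty$,
\[
 m_k\to\int_0^\infty\Big(1-\sum_lw_le^{-j_l\tau}\cos\xi_l\tau\Big)^q\,e^{-(j_k-i\xi_k)\tau}\,d\nu(\tau),
\]
uniformly with respect to the weights and to frequencies in bounded sets. The limit depends continuously on these parameters.
\end{lemma}

\begin{proof}
We use the coordinates \eqref{eq:rho}, and let the weights and frequencies vary along a convergent sequence. The bracket in \eqref{eq:m} is bounded by $4$. By \eqref{eq:Dbound} the integrand is bounded by $C\min\{1,\rho^{2q}\}$ independently of $n$, and this is integrable against $\rho^{-1-\sigma}d\rho$. For fixed $\rho$ we have, in probability, $\tau\to\tau_\rho:=\frac12\log(1+\rho^2)>0$ and $c\to e^{-\tau_\rho}$. Hence $e^{-b\tau}\to0$, and $Z_j(c)\to e^{-j\tau_\rho}$ by \eqref{eq:Z}. The substitution $\tau=\tau_\rho$ turns $\rho^{-1-\sigma}d\rho$ into $d\nu$. Dominated convergence gives both assertions.
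\end{proof}

In both parts of the theorem we construct a spiral whose components have frequency either $0$ or one fixed $\xi\ne0$, the latter with positive total weight. Its tangent maps at the origin are obtained by multiplying the rotating components by a common factor $e^{i\vartheta}$. They form a circle, and none is homogeneous. So only minimality has to be proved.

\subsection{The range \texorpdfstring{$(1-s)p>6$}{(1-s)p>6}}
For $\gamma\in(0,1)$ and $w\in[0,1]$ consider the embedding of $\Sph^{n-1}\times\Sph^1$
\[
 \Psi(\omega,\vartheta):=\Big(\sqrt{1-\gamma}\;\omega,\ \sqrt{\gamma w}\;e^{i\vartheta}\Phi_{j_1}(\omega),\ \sqrt{\gamma(1-w)}\;e^{i\vartheta}\Phi_{j_2}(\omega)\Big).
\]
Let $\mathcal N$ be its image and let $u(x):=\Psi(x/|x|,\xi\log|x|)$. This is a spiral with $j_0=1$, $\xi_0=0$ and $\xi_1=\xi_2=\xi$. We choose in turn $(\xi,j_1,j_2)$, then $\gamma$ and $n$, and finally $w$.

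\begin{proof}[Proof of Theorem~\ref{th:alls}\,(i)]
For $\gamma=0$ the limits in Lemma~\ref{la:limit} are $L(1)>0$ and $L_k:=L(j_k-i\xi)$, $k=1,2$, where
\[
 L(z):=\int_0^\infty(1-e^{-\tau})^qe^{-z\tau}\,d\nu(\tau)=\int_0^\infty\tau^{\alpha-1}g(\tau)e^{-z\tau}\,d\tau,\qquad\alpha:=q-\frac\sigma2.
\]
Here $g$ is bounded and continuous on $[0,\infty)$, and $g(0)>0$. The assumption $(1-s)p>6$ means $\alpha>2$. So we can choose $\delta\in(0,\pi/4)$ such that
\[
 \phi_1:=\frac{\pi+2\delta}\alpha\quad\text{and}\quad\phi_2:=\frac\delta\alpha\quad\text{belong to }(0,\pi/2).
\]
Set $j_k:=\lceil\xi\cot\phi_k\rceil$. By Lemma~\ref{la:abel}, as $\xi\to\infty$,
\[
 \xi^\alpha L_1\to-A_1e^{2i\delta},\qquad\xi^\alpha L_2\to A_2e^{i\delta},\qquad\text{with }A_1,A_2>0.
\]
The first limit lies below the real axis and the second above it. Their convex combination with weights $w$ and $1-w$ is real if $(1-w)A_2=2wA_1\cos\delta$, and then it equals $wA_1>0$. So the two limits have the following property, which is stable under small perturbations:
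\begin{equation}\label{eq:cross}
 \begin{gathered}
 \text{the first point has negative and the second has positive imaginary part,}\\
 \text{and the segment joining them meets the real axis in }(0,\infty).
 \end{gathered}
\end{equation}
We fix $\xi$ so large that $L_1,L_2$ satisfy \eqref{eq:cross}.

Next we take $\gamma>0$ small and $n$ large. By Lemma~\ref{la:limit}, for all $w\in[0,1]$ the pair $m_1,m_2$ satisfies \eqref{eq:cross}, and the real number $m_0$ satisfies
\begin{equation}\label{eq:m0}
 \kappa_0:=(1-\gamma)m_0-\gamma\max_{k=1,2}j_k^2|m_k|>0.
\end{equation}
The continuous function $w\mapsto\Im(wm_1+(1-w)m_2)$ has opposite signs at $0$ and $1$. Let $w$ be a zero. By \eqref{eq:cross}, $\kappa_1:=wm_1+(1-w)m_2$ is real and positive.

Now let $u(x)=\Psi(\omega,\vartheta_0)$, let $v=\Psi(\omega',\vartheta_0+\vartheta)$ be any point of $\mathcal N$, and put $c=\omega\cdot\omega'$. With $w_1=\gamma w$ and $w_2=\gamma(1-w)$ we compute, using \eqref{eq:Z} and \eqref{eq:m0},
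\begin{align*}
 (u-v)\cdot Mu&=(1-\gamma)m_0(1-c)+\sum_{k=1,2}w_k\Re\big[m_k\big(1-e^{-i\vartheta}Z_{j_k}(c)\big)\big]\\
 &=(1-\gamma)m_0(1-c)+\gamma\kappa_1(1-\cos\vartheta)+\sum_{k=1,2}w_k\Re(m_ke^{-i\vartheta})\big(1-Z_{j_k}(c)\big)\\
 &\ge\kappa_0(1-c)+\gamma\kappa_1(1-\cos\vartheta)\ge0.
\end{align*}
By Proposition~\ref{pr:comparison}, $u$ is minimizing among maps into $\mathcal N$.
\end{proof}

\subsection{Round targets}
Here we use a spiral with two components. The first has weight $1-w$, degree $j$ and frequency $0$. The second has weight $w$, degree $rj$ and frequency $j\xi$, where $r\in(0,1)$ is rational and $j$ is a multiple of its denominator. In view of Corollary~\ref{co:criterion} we want $m_1=m_0>0$. These are two real equations for the two unknowns $\xi$ and $w$.

\begin{proof}[Proof of Theorem~\ref{th:alls}\,(ii)]
\underline{Step 1: the limit problem.} We let $n\to\infty$, substitute $\tau=t/j$ in Lemma~\ref{la:limit}, and then let $j\to\infty$. The density of $\nu$ is asymptotic to $(2\tau)^{-1-\sigma/2}$ as $\tau\to0$, and it is bounded by $(1+2\tau)(2\tau)^{-1-\sigma/2}$. Put
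\begin{equation}\label{eq:f}
 \bar D(t):=1-(1-w)e^{-t}-we^{-rt}\cos\xi t,\qquad f(t):=\log\bar D(t)-s\log t.
\end{equation}
Since $\bar D\le C\min\{t,1\}$ and $q>\sigma/2$, dominated convergence shows that, locally uniformly in $(\xi,w)$,
\[
 \frac{2^{1+\sigma/2}m_0}{j^{\sigma/2}}\to\int_0^\infty\frac{\bar D^q\,e^{-t}}{t^{1+\sigma/2}}\,dt>0,\qquad\frac{2^{1+\sigma/2}m_1}{j^{\sigma/2}}\to\int_0^\infty\frac{\bar D^q\,e^{-(r-i\xi)t}}{t^{1+\sigma/2}}\,dt.
\]
Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure proportional to
\[
 \bar D^qe^{-rt}t^{-1-\sigma/2}\,dt=e^{qf(t)}e^{-rt}t^{-1-s}\,dt.
\]
Then
\begin{equation}\label{eq:zeta}
 \frac{m_1}{m_0}\to\zeta(\xi,w):=\frac{\langle e^{i\xi t}\rangle}{\langle e^{-(1-r)t}\rangle}.
\end{equation}

\underline{Step 2: choice of a rectangle.} For $w=0$ the function $f$ is $f_0(t)=\log(1-e^{-t})-s\log t$, and $tf_0'(t)=\frac t{e^t-1}-s$. The function $\frac t{e^t-1}$ decreases from $1$ to $0$ and has negative derivative. So $f_0$ has exactly one critical point $t_0$, which is a nondegenerate maximum. Set $\bar\xi:=2\pi/t_0$.

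By Lemma~\ref{la:laplace}, for $(\xi,w,r)$ near $(\bar\xi,0,1)$ the function $f$ has a unique maximum point $t_*$, which depends smoothly on the parameters. Let $V:=-1/f''(t_*)>0$. From now on $t_*$ and $V$ are evaluated at $r=1$. For $\xi=\bar\xi$ we have
\[
 \bar D(t)=1-e^{-t}+we^{-t}(1-\cos\bar\xi t),
\]
and the last term vanishes to second order at $t_0$. Hence
\[
 t_*(\bar\xi,w)=t_0,\qquad-\frac1{V(\bar\xi,w)}=f_0''(t_0)+\frac{w\bar\xi^{\,2}}{e^{t_0}-1}.
\]
In particular, $B:=\xi^2V/(2t_*)$ is strictly increasing in $w$ along $\{\xi=\bar\xi\}$. Also, $\xi t_*=2\pi$ along this line, and $\partial_\xi(\xi t_*)=t_0>0$ at $w=0$. We choose first $\bar w>0$ and then $\delta\in(0,\bar\xi)$ small, and set
\[
 Q:=[\bar\xi-\delta,\bar\xi+\delta]\times[0,\bar w].
\]
We can arrange that for some $\beta>0$:
\begin{enumerate}
\item[(a)] $|\xi t_*-2\pi|<\pi/4$ on $Q$;
\item[(b)] $\xi t_*<2\pi$ on the left side of $Q$, and $\xi t_*>2\pi$ on the right side;
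\item[(c)] $B<\beta$ on the bottom side of $Q$, and $B>\beta$ on the top side.
\end{enumerate}
These choices depend only on $s$.

\underline{Step 3: large $p$.} For each large $q$ choose a rational $r=r(q)$ in such a way that $q(1-r)\to\beta$ as $q\to\infty$. By Lemma~\ref{la:laplace} and Taylor's formula, uniformly on $Q$,
\[
 \langle e^{i\xi t}\rangle=e^{i\xi t_*}+o(1),\qquad|\langle e^{i\xi t}\rangle|=1-\frac{\xi^2V+o(1)}{2q},\qquad\langle e^{-(1-r)t}\rangle=1-\frac{\beta t_*+o(1)}q.
\]
For the second formula one expands $\langle e^{i\xi(t-\langle t\rangle)}\rangle$. It follows that
\[
 \zeta\to e^{i\xi t_*},\qquad q\,(1-|\zeta|)\to t_*(B-\beta).
\]
By (a)--(c), for all $p\ge p_0(s)$ we have $\Re\zeta>0$ on $Q$, the function $\Im\zeta$ is negative on the left side and positive on the right side, and $1-|\zeta|$ is negative on the bottom side and positive on the top side.

Fix such a $p$. These are strict inequalities on compact sets. By \eqref{eq:zeta} they also hold for $m_1/m_0$, and $m_0>0$ on $Q$, if we take first $j$ and then $n$ large enough. The Poincar\'e--Miranda theorem provides an interior point of $Q$ at which $\Im(m_1/m_0)=0$ and $|m_1/m_0|=1$. As the real part is positive, $m_1=m_0>0$ there. At this point $w>0$ and $\xi>0$, and Corollary~\ref{co:criterion} completes the proof.
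\end{proof}

\section{The free boundary problem: Proof of Corollary~\ref{co:ext}}\label{s:ext}
Let $a:=p-1-sp\in(-1,p-1)$. We write $X=(x,z)\in\R^{n+1}_+$ and denote by $B_r^+$ the upper half-ball of radius $r$ about the origin. A map $U$ with $\int_{B_1^+}z^a(|U|^p+|\nabla U|^p)<\infty$ is \emph{stationary} for \eqref{eq:local} if
\begin{equation}\label{eq:stationary}
 \int_{B_1^+}z^a\Big[|\nabla U|^p\Big(\operatorname{div}Y+\frac{aY^{n+1}}z\Big)-p\,|\nabla U|^{p-2}\sum_{i,l}\partial_iU\cdot\partial_lU\,\partial_iY^l\Big]=0
\end{equation}
for all smooth vector fields $Y$ with compact support in the unit ball which are tangent to $\{z=0\}$. Such fields generate variations that preserve the free boundary condition. In particular, every minimizer of \eqref{eq:local} is stationary.

\begin{proof}[Proof of Corollary~\ref{co:ext}]
Suppose that one of our spirals $u$ is the trace of a stationary map $U$ near the origin. Rescaling only rotates $u$, so we may work in $B_1^+$. Radial fields $Y$ in \eqref{eq:stationary} give the usual monotonicity formula: for $0<r'<r<1$,
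\[
 r^{\sigma-n}\int_{B_r^+}z^a|\nabla U|^p-(r')^{\sigma-n}\int_{B_{r'}^+}z^a|\nabla U|^p=p\int_{B_r^+\setminus B_{r'}^+}z^a|X|^{\sigma-n}|\nabla U|^{p-2}|\partial_{\rm rad}U|^2.
\]
Since $p>2$, we conclude that
\begin{equation}\label{eq:mono}
 \sup_{r<1}r^{\sigma-n}\int_{B_r^+}z^a|\nabla U|^p<\infty,\qquad\int_{B_1^+}z^a|X|^{\sigma-n}|\partial_{\rm rad}U|^p<\infty.
\end{equation}

Choose $\lambda\in(0,1)$ with $u(\lambda\,\cdot)\ne u$. By \eqref{eq:D}, $|u(\lambda x)-u(x)|$ is a constant $d_0>0$. Let $W_r(X):=U(\lambda rX)-U(rX)$ on $\mathcal A:=B_1^+\setminus B_{1/2}^+$. By \eqref{eq:mono}, $\int_{\mathcal A}z^a|\nabla W_r|^p$ is bounded as $r\to0$. Integration along rays and \eqref{eq:mono} give
\[
 \int_{\mathcal A}z^a|W_r|^p\le C\int_{B_r^+}z^a|X|^{\sigma-n}|\partial_{\rm rad}U|^p\to0.
\]
For small $\delta>0$ and a.e.\ $x$ with $\frac23<|x|<\frac34$, H\"older's inequality in $z$ yields
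\[
 d_0^{\,p}=|W_r(x,0)|^p\le C\delta^{-1-a}\int_0^\delta z^a|W_r|^p\,dz+C\delta^{\sigma}\int_0^\delta z^a|\partial_zW_r|^p\,dz.
\]
We integrate in $x$ and let first $r\to0$ and then $\delta\to0$. This gives $d_0=0$, a contradiction.
\end{proof}

\appendix
\section{On two Laplace integrals}
Both lemmas below are standard. We include the proofs since we need the second one uniformly in the parameters.

\begin{lemma}\label{la:abel}
Let $\alpha>0$, $\phi\in(0,\pi/2)$, and let $g$ be bounded and continuous on $[0,\infty)$. If $|z|\to\infty$ and $z/|z|\to e^{-i\phi}$, then
\[
 |z|^\alpha\int_0^\infty\tau^{\alpha-1}g(\tau)e^{-z\tau}\,d\tau\to g(0)\,\Gamma(\alpha)\,e^{i\alpha\phi}.
\]
\end{lemma}

\begin{proof}
Substitute $\tau=t/|z|$. By dominated convergence the limit is $g(0)\int_0^\infty t^{\alpha-1}\exp(-te^{-i\phi})\,dt$, which has the stated value.
\end{proof}

\begin{lemma}\label{la:laplace}
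Let $f$, $t_0$, $\bar\xi$ and $\langle\cdot\rangle$ be as in the proof of Theorem~\ref{th:alls}\,(ii). For $(\xi,w,r)$ in a compact neighborhood of $(\bar\xi,0,1)$ in $\{w\ge0\}$, the function $f$ has a unique maximum point $t_*$. It is the only critical point in a fixed neighborhood of $t_0$, it depends smoothly on the parameters, and $V=-1/f''(t_*)>0$. As $q\to\infty$, uniformly in the parameters,
\[
 \sqrt q\,\langle t-t_*\rangle\to0,\qquad q\,\langle(t-t_*)^2\rangle\to V,\qquad\langle|t-t_*|^3\rangle=O(q^{-3/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f} we have $f(t)\le C+\min\{(1-s)\log t,\,-s\log t\}$, uniformly in the parameters. On compact subsets of $(0,\infty)$ the function $f$ is smooth in all variables and tends to $f_0$ in $C^2$ as $w\to0$. So there are an interval $J$ around $t_0$ and $\theta>0$ such that, for all parameters in a small neighborhood, $f''\le-\theta$ on $J$ and $f\le\max f-\theta$ outside $J$. Together with the implicit function theorem this proves the claims on $t_*$.

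Fix $q_1>s/(1-s)$. The integral $\int_0^\infty e^{q_1f}e^{-rt}t^{-1-s}(1+t)^3\,dt$ is uniformly bounded. Hence, for $0\le k\le3$, the contribution of the complement of $J$ to
\[
 \int_0^\infty(t-t_*)^k\,e^{q(f(t)-f(t_*))}e^{-rt}t^{-1-s}\,dt
\]
is $O(e^{-\theta q})$, also with $|t-t_*|^k$ in place of $(t-t_*)^k$. On $J$ we substitute $t=t_*+y/\sqrt q$. Then $q(f(t)-f(t_*))$ is at most $-\theta y^2/2$ and converges to $-y^2/(2V)$, locally uniformly in $y$ and uniformly in the parameters. So the moments of order at most three of $\sqrt q\,(t-t_*)$, and its third absolute moment, converge uniformly to those of a centered Gaussian with variance $V$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.
\bibitem{DR} F.~Da~Lio and T.~Rivi\`ere. Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres. \emph{Anal. PDE}, 4:149--190, 2011.
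\bibitem{TGV} F.~del Teso, D.~G\'omez-Castro, and J.~L. V\'azquez. Three representations of the fractional $p$-Laplacian: semigroup, extension and Balakrishnan formulas. arXiv:2010.06933.
\bibitem{FS} R.~L. Frank and R.~Seiringer. Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.}, 255:3407--3430, 2008.
\bibitem{HL} R.~Hardt and F.-H. Lin. Mappings minimizing the $L^p$ norm of the gradient. \emph{Comm. Pure Appl. Math.}, 40:555--588, 1987.
\bibitem{Hi} J.~Hirsch. Nonunique tangent maps at isolated singularities of minimizing $p$-harmonic maps. arXiv:2509.02740.
\bibitem{Ho} M.-C. Hong. On the J\"ager--Kaul theorem concerning harmonic maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 17:35--46, 2000.
\bibitem{JK} W.~J\"ager and H.~Kaul. Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems. \emph{J. Reine Angew. Math.}, 343:146--161, 1983.
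\bibitem{KNS} K.~Kim, S.~Nowak, and Y.~Sire. Fine regularity of fractional harmonic maps and applications. arXiv:2602.15715.
\bibitem{MMS} D.~Martino, K.~Mazowiecka, and A.~Schikorra. Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres. arXiv:2606.15644.
\bibitem{MRS} K.~Mazowiecka, R.~Rodiac, and A.~Schikorra. Epsilon-regularity for $p$-harmonic maps at a free boundary on a sphere. \emph{Anal. PDE}, 13:1301--1331, 2020.
\bibitem{MaS} K.~Mazowiecka and A.~Schikorra. Fractional div-curl quantities and applications to nonlocal geometric equations. \emph{J. Funct. Anal.}, 275:1--44, 2018.
\bibitem{MPS} V.~Millot, M.~Pegon, and A.~Schikorra. Partial regularity for fractional harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.}, 242:747--825, 2021.
\bibitem{MS} V.~Millot and Y.~Sire. On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.}, 215:125--210, 2015.
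\bibitem{Mu} C.~M\"uller. \emph{Spherical Harmonics}. Lecture Notes in Mathematics 17, Springer, 1966.
\bibitem{Sch} A.~Schikorra. Integro-differential harmonic maps into spheres. \emph{Comm. Partial Differential Equations}, 40:506--539, 2015.
\bibitem{SU} R.~Schoen and K.~Uhlenbeck. A regularity theory for harmonic maps. \emph{J. Differential Geom.}, 17:307--335, 1982.
\bibitem{Si} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.}, 118:525--571, 1983.
\bibitem{V} A.~Vincent. H\"older continuity of minimizing $W^{s,p}$-harmonic maps. arXiv:2506.16442.
\bibitem{W} B.~White. Nonunique tangent maps at isolated singularities of harmonic maps. \emph{Bull. Amer. Math. Soc.}, 26:125--129, 1992.
\end{thebibliography}

\end{document}
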